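\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\lettersection}[1]{\emph{#1}.---}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cU}{\mathcal U}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[4]

\begin{document}

\title{Proof of interaction-enhanced charge localization in a generalized Aubry-Andr\'e model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work by Huang \emph{et al.} suggests that a nearest-neighbor interaction $U$ can localize the Ganeshan-Pixley-Das Sarma (GPD) chain while it still has extended single-particle states.
We prove a dynamical form of this effect at infinite temperature and in the thermodynamic limit.
The proof covers a parameter region with frequency $q$ close to $1/2$ and deformation $\alpha$ close to $-1$.
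For any fixed potential strength $0<V<2$, the free chain transports charge ballistically.
Any fixed $U\neq0$ instead confines the charge to about one beat length $1/\eta$ of the potential, where $\eta=\pi(1-2q)$, for times as long as $\exp[c\ln^2(1/\eta)/\ln\ln(1/\eta)]$.
The potential strength needed for this localization therefore tends to zero with $\eta$.
The charge is stopped by domain walls in the occupations of the deepest sites.
We also show that, at the parameters of the numerical study, there is no complete set of exponentially localized integrals of motion for $V<1.8$.
\end{abstract}

\maketitle

\lettersection{Introduction}
An isolated interacting system is normally expected to thermalize~\cite{Deutsch,Srednicki}.
In one dimension a strong random or quasiperiodic potential can obstruct this, which is called many-body localization (MBL)~\cite{Abanin}.
Rigorous work mostly asks how much of single-particle localization survives the interaction.
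Imbrie's construction~\cite{Imbrie} and its recent successors~\cite{LLA} assume a bound on level attraction.
Without that assumption, strong random disorder $W$ is known to freeze transport up to times $\exp[c(\ln W)^{2-\epsilon}]$~\cite{DHMP} and to exclude normal heat conduction~\cite{DGHP}.
For a strong quasiperiodic field, Sun has constructed barriers to information spreading outside a small set of frequencies~\cite{Sun}.
All of these results perturb a system that is already localized.

The reverse effect was reported by Huang, Vu, Das Sarma, and Li~\cite{Huang} in the GPD model~\cite{GPD}.
On chains of up to 18 sites they found an ``early'' MBL transition near $V=0.75$, although the free model has extended states up to $V\approx2$.
They proposed that localized orbitals act as disorder on a narrow extended band, and supported this with a mean-field theory tested on up to 26 sites.
Other studies of the interacting model are also numerical~\cite{Li,Tu}.
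Related routes to localization use random interactions~\cite{BarLev,Sierant}, a second localized or immobile species~\cite{Nandkishore,Smith,Yang}, or an interaction that dominates the hopping~\cite{DH}.

Here we prove that the interaction suppresses transport in the GPD chain itself, with the same Hamiltonian as in Ref.~\cite{Huang} and no approximation.
We bound the charge transfer from below at $U=0$ and from above at $U\neq0$.
The bounds hold in the thermodynamic limit, and their ratio can exceed every power of the small parameter.
Both $U$ and $V$ may be much smaller than the hopping.
We know of no earlier proof of this effect in a chain with a mobility edge.
The result is asymptotic in $q$ and $\alpha$, and it concerns charge transport over long but finite times. It is not a proof of an MBL phase.

\lettersection{The GPD model}
With the hopping as the energy unit, spinless fermions on an open chain of $L$ sites have the Hamiltonian
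\begin{align}
H&=\sum_j\big(c_j^\dag c_{j+1}+\text{H.c.}+V_jn_j+Un_jn_{j+1}\big),\\
V_j&=\frac{2V\cos(2\pi qj+\phi)}{1-\alpha\cos(2\pi qj+\phi)} .
\end{align}
We take $V>0$ and $-1<\alpha<0$.
For Diophantine $q$ and every $\phi$, the single-particle spectrum above the mobility edge $E=2(V-1)/|\alpha|$ is purely absolutely continuous~\cite{GPD,WXYZZ}.

We parametrize the model by
\begin{equation}
\eta=\pi(1-2q)>0,\quad \alpha=-\frac1{\cosh y},\quad \ell=\ln\frac1\eta ,
\end{equation}
with $y>0$. Setting $\theta_j=\pi-2\pi qj-\phi$, we have $V_j=2V\cosh y-W(\theta_j)$, where
\begin{equation}
W(\theta)=\frac{\mu}{\cosh y-\cos\theta},\qquad \mu=2V\cosh^2y,
\end{equation}
and $\theta_{j+1}=\theta_j+\pi+\eta$ modulo $2\pi$.
For small $\eta$ and $y$ the potential has a beat of length of order $1/\eta$.
Once per beat, the phases on one sublattice pass through $0$ and these sites become very deep.
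The sites in between have phases near $\pi$ and nearly equal energies.
Locally the chain then resembles a mosaic lattice~\cite{Mosaic}.

\lettersection{An ``early'' localization at any potential strength}
Since $\phi$ is arbitrary, it suffices to consider the bond $(0,1)$.
Let $N_>=\sum_{j>0}n_j$ and define
\begin{equation}
Q(T)=N_>(T)-N_>,\qquad F(T)=\langle Q(T)^2\rangle ,
\end{equation}
where $\langle\cdot\rangle=2^{-L}\operatorname{Tr}(\cdot)$ is the infinite-temperature state, with mean filling $1/2$.
Thus $F(T)$ is the mean square of the net number of particles that cross the bond in time $T$, averaged over initial Fock states.
Its time average is
\begin{equation}
\overline F(\tau)=\frac2\tau\int_0^\infty e^{-2T/\tau}F(T)\,dT .
\end{equation}
Linear growth of $F$ means ballistic transport, while diffusion would give $\sqrt T$.

\begin{theorem}
Fix $0<V<2$ and $0<\gamma<1$.
There are constants $a,c,\eta_0>0$, depending only on $V$ and $\gamma$, such that the following holds for every $\phi$ whenever
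\begin{equation}\label{region}
0<\eta<\eta_0,\qquad \eta\ell^2\le y\le\eta^{1-a}.
\end{equation}
\emph{(i)} If $U=0$, then in the infinite chain
\begin{equation}\label{free}
\overline F(\tau)\ge c\,y^2\tau\qquad\text{for }\eta^{-2}\le\tau\le e^{cy/\eta}.
\end{equation}
\emph{(ii)} If $\eta^{2-\gamma}\le|U|\le1/\gamma$, then for every $L$
\begin{equation}\label{int}
F(T)\le\eta^{-1-\gamma}\qquad\text{for }0\le T\le T_* .
\end{equation}
Here $T_*\ge\eta^{-10}$ is given by
\begin{equation}\label{Tstar}
T_*=e^{c\ell^3/\rho^2},\quad \rho=\max\{\sqrt{\ell\ln\ell},\,2\ln(y/\eta)\}.
\end{equation}
\end{theorem}

For $y\le\eta e^{\sqrt\ell}$ the lifetime is $T_*=\exp(c\ell^2/\ln\ell)$, which exceeds every power of $1/\eta$.
Throughout the region~\eqref{region}, the range of times in (i) extends beyond $T_*$.

To compare the two cases, write $\|A\|_2=\langle A^\dag A\rangle^{1/2}$.
This norm is invariant in time, so $\sqrt F$ is subadditive.
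Equation~\eqref{int} then gives $F(T)\le(1+T/T_*)^2\eta^{-1-\gamma}$ for all $T$, and hence $\overline F(\tau)\le3\eta^{-1-\gamma}$ for $\tau\le T_*$.
Therefore
\begin{equation}
\frac{\overline F_{U}(\tau)}{\overline F_{U=0}(\tau)}\le\frac1{\eta^{3+\gamma}\,\tau},\qquad \eta^{-2}\le\tau\le T_* .
\end{equation}

The interacting chain also remembers its density profile.
Let $\delta N=\sum_{j\in\Omega}(n_j-\frac12)$ for an interval $\Omega$.
Applying Eq.~\eqref{int} at both ends of $\Omega$ gives
\begin{equation}
\frac{\langle\delta N(T)\,\delta N\rangle}{\langle\delta N^2\rangle}\ge1-\frac{8\eta^{-1-\gamma}}{|\Omega|},\qquad T\le T_* .
\end{equation}
The density is thus frozen on all scales somewhat larger than one beat.

No frequency or phase is excluded.
In particular, the noble frequencies $q=[0;2,N,1,1,\dots]$ are covered for large $N$; Ref.~\cite{Huang} uses $N=1$.
Since $V$ is arbitrary, the threshold for this localization tends to zero as $\eta\to0$, while the free chain conducts for all $V<2$.

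Below, $C$ denotes constants that depend only on $V$ and $\gamma$, and $\eta$ is always taken small enough.
Lemmas~\ref{L:weyl}, \ref{L:nonres}, and \ref{L:dress} are proved in the Supplemental Material.

\lettersection{A narrow ballistic channel}
We first prove (i).
Drop the constant in $V_j$ and let $(h\psi)_j=\psi_{j+1}+\psi_{j-1}-W(\theta_j)\psi_j$.
For free fermions,
\begin{equation}
F(T)=\frac12\sum_{i\le0<k}|\langle k|e^{-ihT}|i\rangle|^2 .
\end{equation}
As in Ref.~\cite{DT}, we pass to the resolvent $G=(\zeta-h)^{-1}$ at $\zeta=E+i/\tau$.
Let $G_\pm$ be the resolvents of the half-lines $j\ge1$ and $j\le0$, and put $g_+=G_+(1,1)$ and $g_-=G_-(0,0)$.
For $i\le0<k$,
\begin{equation}
G(k,i)=\frac{G_+(k,1)\,G_-(0,i)}{1-g_+g_-} .
\end{equation}
Also $\sum_k|G_+(k,1)|^2=-\tau\im g_+$, and likewise for $G_-$.
Parseval's identity now gives a Landauer formula,
\begin{equation}\label{landauer}
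\overline F(\tau)=\frac{\tau}{8\pi}\int\mathcal T\,dE,\quad
\mathcal T=\frac{4\im g_+\im g_-}{|1-g_+g_-|^2}\ge0 .
\end{equation}

One energy is special. At $\zeta_*=-V\cosh y$,
\begin{equation}\label{Phi}
\zeta_*+W(\theta)=V\cosh y\;\Phi(\theta),\quad
\Phi(\theta)=\frac{\cosh y+\cos\theta}{\cosh y-\cos\theta},
\end{equation}
and $\Phi(\theta+\pi)=1/\Phi(\theta)$.
The large factor at a deep site is therefore canceled by the small factor at its neighbor.
In the original units this energy is $V/|\alpha|$, which lies above the mobility edge exactly when $V<2$.

\begin{lemma}\label{L:weyl}
Let $2\cos\kappa=V$ with $0<\kappa<\pi/2$, and let $\delta>0$ be a sufficiently small constant.
There is $c'>0$, depending only on $V$, such that for $|\zeta-\zeta_*|\le\delta y^2$ and $\im\zeta\ge e^{-c'y/\eta}$,
\begin{equation}
g_+=\frac{e^{-i\kappa}+O(\delta)}{\Phi(\theta_1)},\qquad g_-=\frac{e^{-i\kappa}+O(\delta)}{\Phi(\theta_0)} .
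\end{equation}
Moreover $\Phi(\theta_0)\Phi(\theta_1)=1+O(\delta)$.
\end{lemma}

It follows that $\mathcal T=4\sin^2\kappa/|1-e^{-2i\kappa}|^2+O(\delta)=1+O(\delta)$.
For $\tau\ge\eta^{-2}$ we have $1/\tau\le\delta y^2/2$, so $\mathcal T\ge1/2$ on the interval $|E-\zeta_*|\le\delta y^2/2$.
Equation~\eqref{landauer} then yields Eq.~\eqref{free}.\hfill$\square$

\lettersection{A domain-wall description for the localization}
We turn to (ii), beginning with the physical picture.
Suppose that the deep sites have frozen occupations, empty to the left of some point and filled to its right.
The shallow sites then carry an interaction energy $0$ on the left, $U$ at the wall, and $2U$ on the right.
This step is much larger than their bandwidth, so no particle can cross.
This is a controlled version of the mechanism proposed in Ref.~\cite{Huang}.
It also draws on the ideas of rare bottlenecks~\cite{Agarwal,DGHP} and of blockages in constrained chains~\cite{Classen}.
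We must show that the pattern survives and keeps blocking, whatever the rest of the chain does.

Define
\begin{equation}\label{scales}
r=\Big\lfloor\frac{c_0\ell^2}{\rho^2}\Big\rfloor,\ \ K=e^\rho,\ \ \Gamma=\eta^{-2+\gamma/4},\ \ R=\eta^{-\gamma/8}.
\end{equation}
The small constants are chosen in the order $c_0$, $c$, $a$, $\eta_0$.
We take $c\le\gamma c_0/48$.
Since $\rho\le2a\ell$, a small $a$ makes $r$ large and ensures
\begin{equation}\label{Trange}
\eta^{-10}\le T_*\le R^{r/3}.
\end{equation}
On the other hand $r\le c_0\ell/\ln\ell$, so $C^r=\eta^{-o(1)}$.

A \emph{window} $\Lambda$ is a set of $8r+1$ consecutive sites, relabeled $0,\dots,8r$, such that site $1$ has phase $x\in[K\eta,(K+2)\eta)$ modulo $2\pi$.
Its odd sites are called deep and its even sites shallow.
The $k$th deep site is $2k-1$ and has phase $x+2\eta(k-1)$, for $k=1,\dots,4r$.
The phase on a sublattice advances in steps of $2\eta$, so any $\lceil7/\eta\rceil$ consecutive sites contain a window.

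No rearrangement of the deep particles in a window is resonant.

\begin{lemma}\label{L:nonres}
For every window and every nonzero vector $m\in\{-1,0,1\}^{4r}$,
\begin{equation}
\Big|\sum_{k=0}^{4r-1}m_k\,W(x+2\eta k)\Big|\ge4\Gamma .
\end{equation}
\end{lemma}

Let $P$ project onto the configurations in which the deep sites $k=r+1,\dots,2r$ are empty and $k=2r+1,\dots,3r$ are filled.
The first and last $r$ deep sites are unconstrained buffers, and the wall is at site $4r$.
Let $Q_\Lambda(T)$ be the charge transferred across the left edge of $\Lambda$.

\begin{lemma}\label{L:barrier}
For every window there is a number-conserving unitary $\cU$ supported in $\Lambda$ such that $\tilde P=\cU P\cU^\dag$ obeys
\begin{equation}
\|Q_\Lambda(T)\tilde P\|\le2|\Lambda|+1,\qquad 0\le T\le T_* .
\end{equation}
\end{lemma}

This is a bound in operator norm under the full Hamiltonian.
It needs no assumption about the state outside the window.

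\lettersection{Accuracy of the domain-wall description}
We now prove Lemma~\ref{L:barrier}.
Adding a multiple of the total particle number, we take the potential to be $W(\pi)-W(\theta_j)$.
Let $H_d$ be the diagonal part of the Hamiltonian inside $\Lambda$, and let $J_k$ be the sum of the two hopping terms that touch the $k$th deep site.
We introduce complex couplings,
\begin{equation}
H_\Lambda(z)=H_d+\sum_{k=1}^{4r}z_kJ_k ,
\end{equation}
so that the physical model has all $z_k=1$.
If $z_k=0$, the occupation of that deep site is conserved and we call the site a \emph{cut}.
Let $B=\sum_{j=0}^{8r-1}n_jn_{j+1}$, and let $N_\Lambda$ be the particle number in $\Lambda$.

\begin{lemma}\label{L:dress}
On the polydisc $|z_k|\le R$ there is an analytic operator $\cU(z)$, supported in $\Lambda$ and commuting with $N_\Lambda$, with $\|\cU^{\pm1}\|\le2$.
It is unitary for real $z$ and has two further properties.

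\emph{(a)} $D=\cU^{-1}H_\Lambda\cU$ commutes with $B$ and with every deep occupation.

\emph{(b)} For real $z$ with cuts, $\cU$ is a product of commuting factors, one for each segment into which the cuts divide $\Lambda$.
Each factor conserves the particle number of its segment and involves other sites only through the occupations of the adjacent cuts.
It depends only on the couplings in its segment, and equals $1$ when they vanish.
\end{lemma}

The charge to the right of the wall is
\begin{equation}
M=\tfrac12n_{4r}+\sum_{4r<j\le8r}n_j .
\end{equation}
Let $H_-$ and $H_+$ be the hopping and interaction terms on the bonds that join $\Lambda$ to the rest of the chain on the left and on the right.
Consider the five analytic functions
\begin{align}
\Psi_1&=[H_-,\cU P\cU^{-1}], & \Psi_2&=[H_-,\cU M\cU^{-1}],\nonumber\\
\Psi_3&=[H_+,\cU P\cU^{-1}], & \Psi_4&=[H_+,\cU(N_\Lambda-M)\cU^{-1}],\nonumber\\
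\Psi_5&=\cU[D,M]P\,\cU^{-1}.
\end{align}
We claim that none has a Taylor term of total degree less than $r$.

If $z$ is real and there is a cut with $k\le r$, then $P$ and $M$ commute with the left factor of $\cU$.
Their conjugates do not involve site $0$, so $\Psi_1=\Psi_2=0$.
Hence every monomial of $\Psi_1$ and $\Psi_2$ contains all of $z_1,\dots,z_r$.
The right buffer gives the same conclusion for $\Psi_3$ and $\Psi_4$.

For $\Psi_5$, take real $z$ with two cuts $k,k'$, where $r<k\le2r<k'\le3r$.
By (b), $D=D^L+D^C+D^R$ splits over the three segments.
The outer terms commute with $M$, because they conserve particle number on segments where $M$ has constant weight.

The central term is unchanged if the outer couplings are set to zero, which makes $D^L$ and $D^R$ diagonal.
By (a), $D^C$ therefore commutes with $P$ and $B$.
It then also commutes with the part $B^C$ of $B$ that lies between the cuts.
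On the range of $P$,
\begin{equation}
B^C=n_{4r}+2\!\!\sum_{\substack{4r<j<2k'-1\\ j\ \rm even}}\!\!n_j .
\end{equation}
On this range $M$ is thus the sum of $B^C/2$, a constant, and the particle number of the right segment.
So $[D^C,M]P=0$ and $\Psi_5=0$.
Every monomial of $\Psi_5$ must consequently contain $z_k$ or $z_{k'}$ for each such pair.
It contains either all $r$ variables $z_k$ or all $r$ variables $z_{k'}$, which proves the claim.

On the polydisc, $\|H_\Lambda\|\le Cr\eta^{-2}$.
Each $\Psi_i$, and also $[H_\Lambda,\cU M\cU^{-1}]$, is therefore bounded by $Cr^2\eta^{-2}\le\eta^{-3}/3$.
The Schwarz lemma applied to $s\mapsto\Psi_i(s,\dots,s)$ gives, at the physical point,
\begin{equation}
\|\Psi_i\|\le\epsilon/3,\qquad \epsilon=\eta^{-3}R^{-r}.
\end{equation}

Now set all $z_k=1$ and put $\tilde M=\cU M\cU^\dag+N_{>\Lambda}$, where $N_{>\Lambda}$ counts the particles to the right of $\Lambda$.
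Terms of $H$ that lie outside $\Lambda$ commute with $\tilde P$ and $\tilde M$, and $H_+$ commutes with $N_\Lambda+N_{>\Lambda}$.
We obtain $[H,\tilde P]=\Psi_1+\Psi_3$ and $[H,\tilde M]\tilde P=(\Psi_2-\Psi_4)\tilde P+\Psi_5$.
Hence
\begin{equation}
\|[H,\tilde P]\|\le\epsilon,\quad \|[H,\tilde M]\tilde P\|\le\epsilon,\quad \|[H,\tilde M]\|\le\eta^{-3}.
\end{equation}
The first bound gives $\|\tilde P(s)-\tilde P\|\le\epsilon s$.
Integrating the Heisenberg equation for $\tilde M$ and using Eq.~\eqref{Trange}, we find for $T\le T_*$
\begin{equation}
\|(\tilde M(T)-\tilde M)\tilde P\|\le\int_0^T(\epsilon+\eta^{-3}\epsilon s)\,ds\le1 .
\end{equation}
Finally, $\tilde M$ differs from $N_\Lambda+N_{>\Lambda}$ by an operator of norm at most $|\Lambda|$.
This proves Lemma~\ref{L:barrier}.\hfill$\square$

\lettersection{Localization for generic states}
A typical state contains a domain wall near any given bond.
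Take $m=\lceil4^r\ell^2\rceil$ consecutive blocks of $\lceil7/\eta\rceil$ sites to the right of the bond, and choose a window $\Lambda_i$ in each.
The blocks have total length $\xi=\eta^{-1-o(1)}$.
If the chain ends within this distance, then $F\le4\operatorname{Var}N_>\le\xi$ and (ii) holds.

Otherwise, the projectors $\tilde P_i$ have disjoint supports and $\langle\tilde P_i\rangle=4^{-r}$.
The orthogonal projectors
\begin{equation}
\chi_i=\tilde P_i\prod_{l<i}(1-\tilde P_l),\qquad \chi_0=\prod_{l\le m}(1-\tilde P_l)
\end{equation}
sum to $1$, so $F=\sum_{i=0}^m\|Q\chi_i\|_2^2$.
The current has norm $1$, so $\|Q(T)\|\le T$.
The states without a wall therefore contribute at most $T^2(1-4^{-r})^m\le T_*^2e^{-\ell^2}\le1$.

For $i\ge1$, let $X_i$ be the sum of $n_j-\frac12$ over the sites between the bond and $\Lambda_i$.
Then $Q=X_i(T)-X_i+Q_{\Lambda_i}$.
At every time, $X_i(T)$ has a centered binomial distribution in the state $\langle\cdot\rangle$.
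By Hoeffding's inequality, $X_i(T)^2>2\xi\ell$ has probability at most $2\eta^4$, and so
\begin{equation}
\|X_i(T)\chi_i\|_2^2\le2\xi\ell\,\langle\chi_i\rangle+2\xi^2\eta^4 .
\end{equation}
Lemma~\ref{L:barrier} gives $\|Q_{\Lambda_i}\chi_i\|_2^2\le(2|\Lambda|+1)^2\langle\chi_i\rangle$.
Summing over $i$,
\begin{equation}
F\le12\xi\ell+12m\xi^2\eta^4+3(2|\Lambda|+1)^2+1=\eta^{-1-o(1)} .
\end{equation}
This proves (ii).\hfill$\square$

The walls exist only in states that contain enough particles.
Some such dependence on the state is unavoidable.
For Diophantine $q$, $V<1+|\alpha|$, and any $U$, the chain has no complete set of exponentially localized integrals of motion (see the Supplemental Material).
At the parameters of Ref.~\cite{Huang} this covers $V<1.8$, which is most of the reported early MBL regime.
That regime therefore cannot be localized on the whole Fock space, although typical states may still be.

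\lettersection{Conclusion}
We have proved that a nearest-neighbor interaction can turn the ballistic GPD chain into a charge insulator for superpolynomially long times, at infinite temperature and for arbitrary system size.
Any fixed $U\ne0$ and $0<V<2$ suffice when $(q,\alpha)$ lies in the region~\eqref{region} close enough to $(1/2,-1)$.

Three questions remain open.
We have not estimated $\eta_0$, and the point $q=(3-\sqrt5)/2$, $\alpha=-0.8$ of Ref.~\cite{Huang} is not covered.
We do not control times beyond $T_*$.
We also make no claim about entanglement or level statistics, since a wall that stops charge need not stop information.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Stability of the ballistic channel in the free GPD model}

We prove Lemma~\ref{L:weyl}.
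We construct an approximate solution of the Riccati equation by averaging in the manner of Neishtadt~\cite{Neishtadt}, and then compare it with the true resolvent.
We may assume $\eta/y\le\delta$ and $y^2\le\delta$.

\emph{A nearly constant Riccati equation.}
We have $\cosh y-\cos\theta=2\sin\frac{\theta+iy}2\sin\frac{\theta-iy}2$, and $\cosh y+\cos\theta$ factorizes in the same way with cosines.
In the strip $|\im\theta|\le y/2$, each factor has modulus at least $y/4$. Hence
\begin{equation}
y^2/C\le|\Phi|\le C/y^2,\qquad |\Phi'/\Phi|\le C/y .
\end{equation}
In particular $\Phi(\theta)\Phi(\theta+\pi+\eta)=\Phi(\theta)/\Phi(\theta+\eta)=1+O(\delta)$.
Let $p(\theta)=\zeta+W(\theta)$.
By Eq.~\eqref{Phi}, throughout the strip,
\begin{equation}
p(\theta)=V\Phi(\theta)\,[1+O(\delta)],\qquad
\omega(\theta):=p(\theta)\,p(\theta+\pi+\eta)=V^2+O(\delta).
\end{equation}
Write $p_j=p(\theta_j)$.
For a solution of $h\psi=\zeta\psi$, the variable $s_j=p_j\psi_j/\psi_{j-1}$ obeys $s_j=[1-s_{j+1}/\omega(\theta_j)]^{-1}$.
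When $\omega=V^2$ this map has the fixed point $s_*=Ve^{-i\kappa}$, with derivative $\lambda=e^{-2i\kappa}$.
Note that $\lambda^2\neq1$.

\emph{Averaging.}
For $2\pi$-periodic analytic functions $u$, define
\begin{equation}
(\mathcal Fu)(\theta)=\Big[1-\frac{s_*+u(\theta+\pi+\eta)}{\omega(\theta)}\Big]^{-1}-s_*,\qquad (Su)(\theta)=u(\theta+\pi).
\end{equation}
Let $\|\cdot\|_w$ be the supremum over $|\im\theta|\le w$.
The inverse $(1-\lambda S)^{-1}=(1+\lambda S)/(1-\lambda^2)$ has norm at most $C_1=2/|1-\lambda^2|$.
Starting from $u_0=0$, put
\begin{equation}
e_m=\mathcal Fu_m-u_m,\qquad d_m=(1-\lambda S)^{-1}e_m,\qquad u_{m+1}=u_m+d_m .
\end{equation}
Then $\|e_0\|_{y/2}\le C\delta$ and $e_{m+1}=\mathcal Fu_{m+1}-\mathcal Fu_m-\lambda Sd_m$.

As long as $u_m$ and $u_{m+1}$ are bounded by $2C_1\|e_0\|_{y/2}$, the difference $\mathcal Fu_{m+1}-\mathcal Fu_m$ equals $[\lambda+O(\delta)]\,d_m(\theta+\pi+\eta)$.
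Cauchy's estimate for the shift by $\eta$ gives
\begin{equation}
\|e_{m+1}\|_{w-\Delta}\le C_1\Big(C\delta+\frac\eta\Delta\Big)\|e_m\|_w\le\frac12\|e_m\|_w
\end{equation}
for $\Delta=4C_1\eta$ and small $\delta$.
The geometric decay of $d_m$ preserves the bound on $u_m$, so the induction continues for $\lfloor y/(2\Delta)\rfloor$ steps.
On the real axis we obtain a function $\tilde s=s_*+O(\delta)$ that solves the Riccati equation up to an error $Ce^{-c_1y/\eta}$, with $c_1=c_1(V)>0$.

\emph{Comparison with the resolvent.}
Set
\begin{equation}
\tilde g_j=\frac{\tilde s(\theta_j)}{p_j}=\frac{e^{-i\kappa}+O(\delta)}{\Phi(\theta_j)} .
\end{equation}
Since $\Phi>0$ on the real axis, $\im\tilde g_j<0$.
Let $\psi_0=1$ and $\psi_j=\tilde g_j\psi_{j-1}$.
This sequence solves $\psi_{j+1}+\psi_{j-1}=\tilde p_j\psi_j$ exactly for $j\ge1$, where
\begin{equation}
\tilde p_j=\frac1{\tilde g_j}+\tilde g_{j+1}=p_j\Big[\frac1{\tilde s(\theta_j)}+\frac{\tilde s(\theta_{j+1})}{\omega(\theta_j)}\Big],\qquad
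|\tilde p_j-p_j|\le\beta:=Cy^{-2}e^{-c_1y/\eta}.
\end{equation}
Take $c'=c_1/3$ and $1/\tau=\im\zeta\ge e^{-c'y/\eta}$.
Because $y/\eta\ge\ell^2$, the factor $e^{-c_1y/(2\eta)}$ is smaller than any fixed power of $y$.
So $\beta\le1/(2\tau)$ and $\im\tilde p_j\ge1/(2\tau)$.

The currents $I_j=-|\psi_{j-1}|^2\im\tilde g_j$ are positive and satisfy $I_j-I_{j+1}=|\psi_j|^2\im\tilde p_j$.
Summing over $j\ge1$ gives $\|\psi\|^2\le2\tau I_1\le C\tau/y^2$.
On the half-line $j\ge1$ we have $(\zeta-h)\psi=|1\rangle+(p-\tilde p)\psi$, and $\|G_+\|\le\tau$. Therefore
\begin{equation}
|g_+-\tilde g_1|\le\tau\beta\|\psi\|\le C\tau^{3/2}y^{-3}e^{-c_1y/\eta}\le\delta y^2 .
\end{equation}
As $\Phi\le C/y^2$, this is the claim for $g_+$.
The claim for $g_-$ follows from the reflection $\theta_j\to-\theta_{1-j}$, since $W$ and $\Phi$ are even.\hfill$\square$

\section{Absence of resonances among the deep sites}

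We prove Lemma~\ref{L:nonres} using a theorem of Borwein, Erd\'elyi, and K\'os~\cite{BEK}.
It states that a polynomial $\sum_{k=0}^da_kX^k$ with $|a_0|=1$ and $|a_k|\le1$ has at most $C_2\sqrt d$ zeros at $X=1$, where $C_2$ is an absolute constant.

Let $\nu$ be the order of vanishing of $\sum_km_kX^k$ at $X=1$.
After dividing by a power of $X$, the theorem gives $\nu\le2C_2\sqrt{c_0}\,\ell/\rho$.
Recall that $\ell\ln\ell\le\rho^2$, $\rho\le2a\ell$, and $8r\le\ell$.
Choosing $c_0$ and $a$ small in terms of $\gamma$, we therefore have
\begin{equation}\label{Snu}
(8r)^{\nu+2}\le K^{1/2},\qquad (2K)^{\nu+2}\le\eta^{-\gamma/5}.
\end{equation}
The moments $S_j=\sum_km_kk^j$ are integers. They satisfy $S_j=0$ for $j<\nu$, $|S_\nu|\ge1$, and $|S_j|\le(4r)^{j+1}$.

Since $(y/\eta)^2\le K\le\eta^{-2a}$, both $y^2/x^2$ and $x^2$ are at most $1/K$.
On the disc $|\theta-x|\le x/2$ we thus have $W(\theta)=2\mu\theta^{-2}[1+O(1/K)]$.
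By Cauchy's estimate, the Taylor coefficients of $W$ at $x$ are
\begin{equation}
w_j=2\mu\,x^{-j-2}\big[(-1)^j(j+1)+O(2^j/K)\big].
\end{equation}
Hence $|w_j|\le C2^jx^{-j-2}$ for all $j$, and $|w_\nu|\ge\mu x^{-\nu-2}$ by Eq.~\eqref{Snu}.

All the points $x+2\eta k$ lie inside the disc, so
\begin{equation}
\sum_km_kW(x+2\eta k)=\sum_{j\ge\nu}w_j(2\eta)^jS_j .
\end{equation}
The terms with $j>\nu$ are smaller than the term $j=\nu$ by a total factor of at most
\begin{equation}
C\sum_{j>\nu}(8r)^{j+1}(2/K)^{j-\nu}\le C\,(8r)^{\nu+2}/K\le CK^{-1/2}.
\end{equation}
Using $x\le2K\eta$, the modulus of the sum is at least
\begin{equation}
\tfrac12\mu\,\eta^{-2}(2K)^{-\nu-2}\ge\tfrac12\mu\,\eta^{-2+\gamma/5}\ge4\Gamma .
\end{equation}
This proves the lemma.\hfill$\square$

\section{Construction of the dressing transformation}

We prove Lemma~\ref{L:dress}, using Kato's parallel transport of spectral projectors~\cite{Kato}.

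\emph{Spectral clusters.}
Label a Fock state of $\Lambda$ by $\mathsf c=(\sigma,b)$, where $\sigma\in\{0,1\}^{4r}$ lists the deep occupations and $b$ is the value of $B$.
There are at most $2^{4r}(8r+1)=\eta^{-o(1)}$ labels. Put
\begin{equation}
E_{\mathsf c}=\sum_k\sigma_k\,[W(\pi)-W(\theta_{2k-1})]+Ub .
\end{equation}
The shallow phases lie within $2x$ of $\pi$, where $W'$ vanishes.
The shallow potentials therefore contribute at most $Crx^2\le Cr\eta^{2-4a}\le|U|/10$ in total, provided $4a<\gamma$.
So each state has an $H_d$ eigenvalue within $|U|/10$ of its $E_{\mathsf c}$.
Distinct labels with the same $\sigma$ are separated by at least $|U|$.
Labels with different $\sigma$ are separated by at least $3\Gamma$, by Lemma~\ref{L:nonres}.

Let $\zeta$ lie on the circle $|\zeta-E_{\mathsf c}|=|U|/5$, and let $G_0=(\zeta-H_d)^{-1}$.
On states with pattern $\sigma$, the norm of $G_0$ is at most $10/|U|$.
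On all other states it is at most $1/\Gamma$.

For $|z_k|\le2R$, the hopping $J=\sum_kz_kJ_k$ has norm at most $J_0=16rR$.
Every hop changes $\sigma$, so at least one of the two resolvents in $G_0JG_0$ is small:
\begin{equation}
\|G_0JG_0\|\le\frac{\epsilon_1}{J_0},\qquad \|(G_0J)^2\|\le\epsilon_1,\qquad
\epsilon_1:=\frac{30J_0^2}{|U|\Gamma}\le Cr^2\eta^{\gamma/2}.
\end{equation}
The Neumann series therefore converges when grouped in pairs,
\begin{equation}
(\zeta-H_\Lambda)^{-1}-G_0=\sum_{m\ge0}(G_0J)^{2m}\big[G_0JG_0+(G_0J)^2G_0\big].
\end{equation}
Integrating over the circle and using $|U|\le J_0$, we obtain analytic Riesz projectors with
\begin{equation}
\|\Pi_{\mathsf c}(z)-\Pi_{\mathsf c}(0)\|\le5\epsilon_1 .
\end{equation}
Their ranks are constant and the discs are disjoint. Hence they are mutually annihilating and sum to $1$.

\emph{Parallel transport.}
For $|z_k|\le R$ and $0\le s\le1$, define
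\begin{equation}
A(s)=\sum_{\mathsf c}\big[\partial_s\Pi_{\mathsf c}(sz)\big]\Pi_{\mathsf c}(sz),\qquad \partial_s\cU_s=A(s)\,\cU_s,\qquad \cU_0=1,
\end{equation}
and set $\cU(z)=\cU_1$.
Cauchy's estimate gives $\|\partial_s\Pi_{\mathsf c}\|\le5\epsilon_1$, so $\|A\|\le\eta^{\gamma/2-o(1)}\le1/2$.
Thus $\cU(z)$ is analytic, commutes with $N_\Lambda$, and obeys $\|\cU^{\pm1}\|\le2$.

Differentiating $\Pi_{\mathsf c}\Pi_{\mathsf c'}=\delta_{\mathsf c\mathsf c'}\Pi_{\mathsf c}$ shows that $[A,\Pi_{\mathsf c}]=\partial_s\Pi_{\mathsf c}$.
Consequently $\Pi_{\mathsf c}(z)\,\cU=\cU\,\Pi_{\mathsf c}(0)$.
So $D$ commutes with every $\Pi_{\mathsf c}(0)$, which is property (a).

\emph{Factorization.}
Let $z$ be real and work in an eigenbasis of $H_\Lambda(sz)$.
First-order perturbation theory gives $A_{ij}=J_{ij}/(E_j-E_i)$ for states in different clusters, and $A_{ij}=0$ within a cluster.
Each cluster has diameter less than $2|U|/5$, and different clusters are more than $3|U|/5$ apart. Therefore
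\begin{equation}
A(s)=f\big(\mathrm{ad}_{H_\Lambda(sz)}\big)J,\qquad
f(\omega)=\begin{cases}-1/\omega,&|\omega|>|U|/2,\\0,&|\omega|\le|U|/2.\end{cases}
\end{equation}
This operator is anti-Hermitian, so $\cU$ is unitary.

Now suppose there are cuts.
To each segment $X$, assign the algebra $\mathcal A^X$ generated by the number-conserving operators on $X$ and the occupations of the adjacent cuts.
Different algebras commute.
We can write $H_\Lambda(sz)=\sum_XH^X$ and $J=\sum_XJ^X$ with $H^X,J^X\in\mathcal A^X$.
On $\mathcal A^X$, the map $\mathrm{ad}_{H_\Lambda}$ coincides with $\mathrm{ad}_{H^X}$. Hence
\begin{equation}
A=\sum_Xf(\mathrm{ad}_{H^X})J^X .
\end{equation}
The term for $X$ lies in $\mathcal A^X$, depends only on the couplings in $X$, and vanishes with them.
Integrating in $s$ gives property (b).\hfill$\square$

\section{Absence of a complete set of local integrals of motion}

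It was noted in Ref.~\cite{Huang} that a state occupying only extended orbitals feels no effective disorder.
The following elementary statement turns that remark into an obstruction.

\begin{proposition}
Let $q$ be Diophantine, $-1<\alpha<0$, and $0<V<1+|\alpha|$, with $U$ and $\phi$ arbitrary.
There are no constants $C,\xi$ for which arbitrarily long chains centered at the origin admit projectors $\mathcal I_j$, one per site, with these properties:
they commute with each other, with $H$, and with the particle number;
their joint eigenspaces are one-dimensional;
and $\|[\mathcal I_j,c_x^\dag]\|\le C(1+|j|)^Ce^{-|j-x|/\xi}$ for all $j$ and $x$.
\end{proposition}

\begin{proof}
Suppose such projectors exist.
The vacuum is a joint eigenvector.
Replacing $\mathcal I_j$ by $1-\mathcal I_j$ where necessary, we may assume that every $\mathcal I_j$ annihilates it.

Let $P_j$ be the restriction of $\mathcal I_j$ to the one-particle sector, where the dynamics does not depend on $U$.
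These projectors commute with $h$ and have no common kernel, so $\sum_jP_j\prod_{i<j}(1-P_i)=1$.
Applying the commutator bound to the vacuum gives $\|P_j|x\rangle\|\le C(1+|j|)^Ce^{-|j-x|/\xi}$.
For $x'=0,1$ it follows that
\begin{equation}
|\langle x|e^{-ihT}|x'\rangle|\le\sum_j\|P_j|x\rangle\|\,\|P_j|x'\rangle\|\le C'e^{-|x|/(2\xi)},
\end{equation}
uniformly in $T$ and in the length.
This bound passes to the infinite chain.
By the RAGE theorem, $|0\rangle$ and $|1\rangle$ lie in the pure point subspace.
These two vectors are cyclic, so the whole spectrum is pure point.

However, in the original units the top of the spectrum is at least $\sup_jV_j=2V/(1+|\alpha|)$.
For $V<1+|\alpha|$ this exceeds the mobility edge $2(V-1)/|\alpha|$.
The spectrum above that edge is purely absolutely continuous~\cite{WXYZZ}, which is a contradiction.
\end{proof}

\end{document}
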